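\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rk}{rk}

\title{Correspondence coloring of random graphs within a factor of two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that if $np\to\infty$ and $1-p=n^{-o(1)}$, then the correspondence chromatic number of $G(n,p)$ is a.a.s.\ at most $2+o(1)$ times its chromatic number. For constant $p$, this lowers the best known coefficient of $n/\log n$ from $10^4/(1-p)$ to $\log\frac1{1-p}$. The bound comes from a deterministic condition for colorability. We also show that for constant $p$, the factor $2$ can be removed if the correspondence is chosen, arbitrarily, before the graph is drawn.
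\end{abstract}

\section{Introduction}

Let $h(G)$ be the largest order of a clique minor of a graph $G$. Hadwiger conjectured that $\chi(G)\le h(G)$. A counterexample has recently been announced~\cite{oai-had}, but the linear bound $\chi(G)=O(h(G))$ holds by a theorem of Norin and Steiner~\cite{ns}, and it extends to list coloring~\cite{oai-list}. Whether it also extends to correspondence coloring is open (see~\cite{cly}). This question led to the study of correspondence coloring of dense random graphs, whose clique minors have order only $\Theta(n/\sqrt{\log n})$~\cite{bce}.

Correspondence coloring, also called DP-coloring, is due to Dvo\v{r}\'ak and Postle~\cite{dp}. A \emph{correspondence assignment} $(L,M)$ for $G$ consists of a list $L(v)$ for each vertex $v$ and a matching $M_{uv}$ between $\{u\}\times L(u)$ and $\{v\}\times L(v)$ for each edge $uv$. An \emph{$(L,M)$-coloring} chooses $\varphi(v)\in L(v)$ for every $v$ so that no matching $M_{uv}$ joins $(u,\varphi(u))$ to $(v,\varphi(v))$. If all lists have at least $\ell$ elements, we speak of an \emph{$\ell$-correspondence assignment}. The \emph{correspondence chromatic number} $\chi_c(G)$ is the least $\ell$ for which all such assignments admit a coloring. It is at least the list chromatic number, and hence at least $\chi(G)$.

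Throughout, $p$ is the edge probability, $q=1-p$, logarithms are natural, and a.a.s.\ means with probability tending to $1$. For fixed $0<p<1$, Bollob\'as~\cite{bol} proved that a.a.s.
$$\chi(G(n,p))=(1+o(1))\frac{n\log(1/q)}{2\log n}.$$
The list chromatic number has the same asymptotics, by an argument of Kahn~\cite{alon}; Wang and Zeng~\cite{wz} extended the asymptotic equality of the two parameters to all $p$ with $np\to\infty$. Correspondence coloring is harder, since the matchings may be adapted to the graph and there are no color classes to be found one at a time. Dvo\v{r}\'ak and Yepremyan~\cite{dy} proved that $\chi_c(G(n,p))=O(n/\sqrt{\log n})$ a.a.s.\ for fixed $p$, and conjectured that the true order is $n/\log n$. Chen, Liu and Yan~\cite{cly} confirmed this. Their proof uses lists of size $\lceil 10^4n/(q\log n)\rceil$.

Our main result brings the bound down to the number of colors that the greedy algorithm uses for ordinary coloring~\cite{gm}. It also allows $p$ to depend on $n$.

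\begin{theorem}\label{thm-main}
Let $p=p(n)<1$ satisfy $np\to\infty$ and $1-p=n^{-o(1)}$. Then a.a.s.
$$\chi_c(G(n,p))\le(1+o(1))\frac{n\log(1/q)}{\log(np)}.$$
\end{theorem}

\begin{corollary}\label{cor-two}
Under the same assumptions, a.a.s.\ $\chi_c(G(n,p))\le(2+o(1))\chi(G(n,p))$.
\end{corollary}

For $p=1/2$, the coefficient of $n/\log n$ thus drops from $20000$ to $\log 2<0.694$, while the lower bound is $\frac12\log 2>0.346$. For very sparse graphs, Theorem~\ref{thm-main} is a routine consequence of the bound of Bernshteyn~\cite{bern} for triangle-free graphs. Its substance lies in the denser range, where each edge is in many triangles.

A gap of a factor of two is familiar in this area: for triangle-free $d$-regular graphs, the bounds of Bernshteyn~\cite{bern-lb,bern} place $\chi_c$ between $(\frac12-o(1))d/\log d$ and $(1+o(1))d/\log d$. We have not been able to close the gap in Corollary~\ref{cor-two}. Our second result closes it for all assignments that do not depend on the random graph. An assignment for $K_n$ restricts to any spanning subgraph by forgetting the matchings of the missing edges.

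\begin{theorem}\label{thm-fixed}
Fix $0<p<1$ and $\eps>0$. For each $n$, let $(L,M)$ be any $\ell$-correspondence assignment for $K_n$ with
$$\ell\ge(1+\eps)\frac{n\log(1/q)}{2\log n}.$$
Then $G(n,p)$ is a.a.s.\ colorable from the restriction of $(L,M)$.
\end{theorem}

The constant is optimal, as the assignment encoding ordinary coloring shows. The opposite model, in which the graph is fixed and the matchings are uniformly random, was studied in~\cite{dy} and by Bernshteyn, Dominik, Kaul and Mudrock~\cite{bdkm}, who found its sharp threshold for dense graphs. Theorem~\ref{thm-fixed} suggests the following.

\begin{conjecture}
For every fixed $0<p<1$, a.a.s.\ $\chi_c(G(n,p))=(1+o(1))\chi(G(n,p))$.
\end{conjecture}

\section{A sufficient condition in terms of thinness}

The \emph{cover graph} $H$ of an assignment $(L,M)$ is the union of the matchings $M_{uv}$, on the union of the sets $L_v=\{v\}\times L(v)$. We call its vertices \emph{colors} and the sets $L_v$ \emph{lists}, and we write $\pi(x)=v$ for $x\in L_v$. The neighborhood $N(x)$ of a color meets each list at most once and avoids the list containing $x$. Let $A_G$ and $A$ be the adjacency matrices of $G$ and $H$. We write $t_+=\max(t,0)$ and $w(Z)=\sum_{z\in Z}w(z)$, and we set
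$$K=\frac pq\qquad\text{and}\qquad\kappa=\frac{\log(1/q)}p.$$
Since $p\le\log(1/q)\le p/q$, we have $1\le\kappa\le1+\log(1/q)$.

Let $0<p<1$ and let $m$ be a positive integer. A graph $G$ is \emph{$(p,m)$-thin} if
\begin{equation}\label{eq-thin}
\sum_{u\in S}\sum_{v\in T}(A_G(u,v)-p)\,\langle a_u,b_v\rangle_+\le m^{7/4}
\end{equation}
for all disjoint sets $S,T\subseteq V(G)$ of size at most $m$ and all vectors $a_u,b_v$ of length at most $1$ in a Euclidean space of any dimension. Taking all vectors equal shows that the density between two disjoint $m$-sets is at most $p+m^{-1/4}$. Thinness asks for the same kind of bound on sets of pairs described by inner products.

\begin{theorem}\label{thm-col}
For every $\eps>0$ there exists $c\ge3$ with the following property. Let $G$ be a $(p,m)$-thin graph with $n\ge3$ vertices, where $m\ge(q^{-1}\log n)^c$, and let $m^c\le\Delta\le n$. If $(L,M)$ is an $\ell$-correspondence assignment for $G$ whose cover graph has maximum degree at most $\Delta$, and
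$$\ell\ge(1+\eps)\frac{\kappa\Delta}{\log\Delta},$$
then $G$ is $(L,M)$-colorable.
\end{theorem}

We prove this by a random greedy procedure that keeps a weight on each color, a method going back to Johansson~\cite{joh}. When a color is chosen, its neighbors lose their weight, and we compensate by multiplying the weights of some non-neighbors by up to $1/q$. This form of update, normalized to preserve expectations, is used by Chen, Liu and Yan~\cite{cly}, who build on~\cite{oai-clique}. They choose the compensation so as to control a score for each list.

What is new here is Lemma~\ref{lemma-comp} below. It gives a compensation that is on average no larger than the loss, and that almost exactly cancels the effect of the loss on the weighted degree of each individual color. This lets us track weights and degrees with no loss in the constant. The analysis of the procedure is in the Appendix. We first put thinness in a weighted form.

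\begin{observation}\label{obs-weight}
Let $G$ be $(p,m)$-thin and let $\mu,\nu:V(G)\to[0,m^{-3}]$ each have total at most $1$. For all vectors $a_u,b_v$ of length at most $1$,
$$\sum_{u,v\in V(G)}\mu(u)\nu(v)(A_G(u,v)-p)\langle a_u,b_v\rangle_+\le3m^{-1/4}.$$
\end{observation}
\begin{proof}
Independently draw $u_1,\ldots,u_m$ from $\mu$ and $v_1,\ldots,v_m$ from $\nu$, each draw being blank with the remaining probability. Let $Z$ be the sum of $(A_G(u_i,v_j)-p)\langle a_{u_i},b_{v_j}\rangle_+$ over the pairs $(i,j)$ with no blank. The sum in the statement equals $\E[Z]/m^2$. We always have $Z\le m^2$. Moreover, $Z\le m^{7/4}$ unless some vertex is drawn twice, which has probability at most $\binom{2m}2m^{-3}\le2/m$.
\end{proof}

In the next lemma, $C(x,y)$ is the relative gain in weight of $y$ when $x$ is chosen. The use of minimax is borrowed from the proofs of the dense model theorem in~\cite{gow,rttv}.

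\begin{lemma}\label{lemma-comp}
Let $G$ be $(p,m)$-thin. Suppose that $\Lambda=m^{1/1000}$ is at least $1/q$ and at least a sufficiently large absolute constant. Let $H$ be the cover graph of an assignment for $G$, possibly with empty lists, with $|V(H)|\le e^{3\Lambda}$. Let $\mu$ and $w$ be functions on $V(H)$ such that $0<\mu\le w\le m^{-3}$ and $w(N(y))\le\Lambda$ for every color $y$. Then there is a function $C:V(H)^2\to[0,K]$, vanishing on adjacent pairs, such that $F=C-A$ has the following properties.
\begin{itemize}
\item[(a)] $\sum_x\mu(x)F(x,y)\le0$ for every $y$.
\item[(b)] For every $x$, the set $\{y:F(x,y)\ne0\}$ is covered by at most $\Lambda^{39}$ neighborhoods of colors.
\item[(c)] If $g:V(H)\to[0,1]$ and $\sum_yw(y)g(y)\le\Lambda$, then
$$\sum_x\mu(x)\Bigl(\sum_yF(x,y)w(y)g(y)\Bigr)^2\le\Lambda^{-14}.$$
\end{itemize}
\end{lemma}
\begin{proof}
We cover the edges that lie in many $4$-cycles by blocks and compensate inside each block. The other edges will need no compensation.

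\emph{Choice of the blocks.}
For each ordered pair $(x',y')$ of adjacent colors, independently with probability $\Lambda^{36}w(x')w(y')$, declare $N(y')\times N(x')$ to be a block. Let $t(x,y)$ be the sum of $w(x')w(y')$ over all walks $xy'x'y$ in $H$. The pair $(x,y)$ lies in no block with probability at most $\exp(-\Lambda^{36}t(x,y))$. The expected number of blocks whose first factor contains a given color is at most $\Lambda^{38}$, and likewise for the second factor. By the Chernoff bound and a union bound, we can fix blocks $S_1\times T_1,S_2\times T_2,\ldots$ such that
\begin{itemize}
\item each color lies in at most $R=2\Lambda^{38}$ sets $S_j$ and in at most $R$ sets $T_j$, and
\item each pair $(x,y)$ with $t(x,y)>\Lambda^{-34}$ lies in a block.
\end{itemize}
Let $P_j$ consist of the pairs in $S_j\times T_j$ that lie in no earlier block. Let $A_j$ equal $A$ on $P_j$ and $0$ elsewhere, and let $A_0=A-\sum_{j\ge1}A_j$.

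\emph{Compensation in one block.}
Fix $j\ge1$. Let $\mathcal C$ be the polytope of functions $C:S_j\times T_j\to[0,K]$ that are supported on the non-adjacent pairs of $P_j$ and satisfy
\begin{equation}\label{eq-budget}
\sum_x\mu(x)C(x,y)\le\sum_x\mu(x)A_j(x,y)\qquad\text{for every }y\in T_j.
\end{equation}
Let $\mathcal T$ be the convex hull of the functions $(f\otimes g)(x,y)=f(x)g(y)$ with $f:S_j\to[-1,1]$ and $g:T_j\to[-1,1]$. Write $[B,\Theta]=\sum_{x,y}\mu(x)w(y)B(x,y)\Theta(x,y)$. We claim that for each $\Theta\in\mathcal T$, some $C\in\mathcal C$ satisfies $[A_j-C,\Theta]\le\Lambda^{-205}$.

For a fixed $y$, go through the non-adjacent pairs $(x,y)\in P_j$ with $\Theta(x,y)>0$ in non-increasing order of $\Theta$. Give each $C(x,y)$ the largest value in $[0,K]$ still allowed by~\eqref{eq-budget}, and set all other values to $0$. Let $\tau_y$ be the value of $\Theta$ at the first pair in this order that receives less than $K$, or $0$ if there is no such pair. On the non-adjacent pairs of $P_j$, we then have $C=K$ where $\Theta>\tau_y$ and $C=0$ where $\Theta<\tau_y$. Also, \eqref{eq-budget} is an equality if $\tau_y>0$. Therefore
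\begin{align*}
[A_j-C,\Theta]&=\sum_{(x,y)\in P_j}\mu(x)w(y)\bigl(A(x,y)-C(x,y)\bigr)(\Theta(x,y)-\tau_y)\\
&\le\sum_{(x,y)\in P_j}\mu(x)w(y)\bigl(A(x,y)-K(1-A(x,y))\bigr)(\Theta(x,y)-\tau_y)_+\\
&\le\frac1q\sum_{(x,y)\in P_j}\mu(x)w(y)\bigl(A_G(\pi(x),\pi(y))-p\bigr)(\Theta(x,y)-\tau_y)_+.
\end{align*}
Write $\Theta$ as a convex combination $\sum_r\lambda_rf_r\otimes g_r$, and define
$$a_x=\Bigl(\bigl(\sqrt{\lambda_r}f_r(x)\bigr)_r,\ 1,\ (\mathbf1_{x\in S_i})_{i<j}\Bigr),\qquad
b_y=\Bigl(\bigl(\sqrt{\lambda_r}g_r(y)\bigr)_r,\ -\tau_y,\ (-\mathbf1_{y\in T_i})_{i<j}\Bigr).$$
These vectors have squared length at most $R+2$. Each earlier block containing $(x,y)$ subtracts $1$ from $\langle a_x,b_y\rangle$. Hence $\langle a_x,b_y\rangle_+$ equals $(\Theta(x,y)-\tau_y)_+$ on $P_j$ and vanishes on the rest of $S_j\times T_j$. The sets $S_j$ and $T_j$ are neighborhoods, so each has weight at most $\Lambda$ and is mapped injectively by $\pi$. Observation~\ref{obs-weight}, applied to the images of $\mu/\Lambda$ on $S_j$ and $w/\Lambda$ on $T_j$, gives
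$$[A_j-C,\Theta]\le q^{-1}\Lambda^2(R+2)\cdot3m^{-1/4}\le\Lambda^{-205},$$
as claimed. By the minimax theorem, a single $C_j\in\mathcal C$ works for all $\Theta$. Let $F_j=C_j-A_j$, extended by zero outside the block. Since $\mathcal T=-\mathcal T$, we have $|[F_j,\Theta]|\le\Lambda^{-205}$ for all $\Theta\in\mathcal T$.

\emph{Combining the blocks.}
Let $C=\sum_{j\ge1}C_j$. The sets $P_j$ are disjoint, so $0\le C\le K$. Property (a) follows from~\eqref{eq-budget}. Property (b) holds because $F(x,\cdot)$ is supported on the union of $N(x)$ and the at most $R$ sets $T_j$ with $x\in S_j$.

For (c), regard a matrix $B$ as the operator from $L^2(w)$ to $L^2(\mu)$ given by $(Bg)(x)=\sum_yB(x,y)w(y)g(y)$. We must show that $\|Fg\|^2\le\Lambda^{-14}$. The entries of $F_j$ are at most $\Lambda$ in absolute value, so the sum of the fourth powers of its singular values is
$$\sum_{x'\in S_j,\,y'\in T_j}\mu(x')w(y')F_j(x',y')\,\bigl[F_j,\ F_j(\cdot,y')\otimes F_j(x',\cdot)\bigr]\le\Lambda^5\cdot\Lambda^{-205}.$$
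Thus $F_j$ has operator norm at most $\Lambda^{-50}$. As $\|g\|^2\le\Lambda$, the bound on the overlaps of the blocks gives
$$\Bigl\|\sum_{j\ge1}F_jg\Bigr\|^2\le R\sum_{j\ge1}\|F_jg\|^2\le R\Lambda^{-100}\sum_{j\ge1}\|g\mathbf1_{T_j}\|^2\le R^2\Lambda^{-99}=4\Lambda^{-23}.$$
To deal with $A_0$, let $k(y,y')=\sum_xw(x)A_0(x,y)A_0(x,y')$. Expanding the square, we get for every $y$
$$\sum_{y'}w(y')k(y,y')^2\le\sum_xw(x)A_0(x,y)\,t(x,y)\le\Lambda^{-33}.$$
By $\mu\le w$ and the Cauchy--Schwarz inequality,
$$\|A_0g\|^2\le\sum_yw(y)g(y)\sum_{y'}w(y')g(y')k(y,y')\le\Lambda\cdot\Lambda^{1/2}\cdot\Lambda^{-33/2}=\Lambda^{-15}.$$
Since $F=\sum_{j\ge1}F_j-A_0$, we obtain $\|Fg\|^2\le8\Lambda^{-23}+2\Lambda^{-15}\le\Lambda^{-14}$.
\end{proof}

\section{Random graphs and random selections}

To show that random graphs are thin, we use two standard inequalities.

\begin{theorem}[{Contraction inequality~\cite[Theorem 4.12]{lt}}]\label{thm-contr}
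Let $U\subseteq\mathbb R^N$ be bounded, let $\phi_1,\ldots,\phi_N:\mathbb R\to\mathbb R$ be $1$-Lipschitz with $\phi_i(0)=0$, and let $\sigma_1,\ldots,\sigma_N$ be independent uniform signs. Then
$$\E\sup_{t\in U}\Bigl|\sum_i\sigma_i\phi_i(t_i)\Bigr|\le2\,\E\sup_{t\in U}\Bigl|\sum_i\sigma_it_i\Bigr|.$$
\end{theorem}

\begin{theorem}[McDiarmid~\cite{mcd}]\label{thm-mcd}
If $Z$ is a function of $N$ independent random variables and changing one of them changes $Z$ by at most $1$, then $\Prob[Z\ge\E Z+t]\le\exp(-2t^2/N)$ for all $t>0$.
\end{theorem}

\begin{lemma}\label{lemma-thin}
For any $p=p(n)\in(0,1)$ and any integer $m=m(n)\ge\log^3n$, the graph $G(n,p)$ is a.a.s.\ $(p,m)$-thin.
\end{lemma}
\begin{proof}
Fix disjoint sets $S$ and $T$ of size at most $m$, and let $Z$ be the supremum of the left side of~\eqref{eq-thin} over all admissible vectors. Let $G'$ be an independent copy of $G=G(n,p)$, and let $\sigma$ be an $S\times T$ matrix of independent uniform signs. The differences $A_G(u,v)-A_{G'}(u,v)$ are independent and symmetric. Jensen's inequality and Theorem~\ref{thm-contr}, applied with $G$ and $G'$ fixed, give
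\begin{align*}
\E Z&\le\E\sup\Bigl|\sum_{u,v}\sigma_{uv}\bigl(A_G(u,v)-A_{G'}(u,v)\bigr)\langle a_u,b_v\rangle_+\Bigr|\\
&\le2\,\E\sup\Bigl|\sum_{u,v}\sigma_{uv}\langle a_u,b_v\rangle\Bigr|\le2m\,\E\|\sigma\|.
\end{align*}
The expected operator norm of a random sign matrix with at most $m$ rows and columns is $O(\sqrt m)$, see~\cite[Section 4.4]{ver}. Hence $\E Z\le m^{7/4}/2$ for large $n$, and Theorem~\ref{thm-mcd} gives $\Prob[Z>m^{7/4}]\le\exp(-m^{3/2}/2)$. There are at most $(n+1)^{2m}=\exp(o(m^{3/2}))$ choices of $S$ and $T$.
\end{proof}

For Theorem~\ref{thm-fixed}, we need a different lemma. Given an assignment for $K_n$, a \emph{selection} $\varphi$ is any choice of one color from each list. Its \emph{conflict graph} $E_\varphi\subseteq E(K_n)$ consists of the pairs of vertices whose chosen colors are adjacent in the cover graph. Thus $\varphi$ is a coloring of a spanning subgraph $G$ exactly when $E_\varphi\cap E(G)=\emptyset$. For $F\subseteq E(K_n)$, let $\rk F$ be the number of edges in a maximal forest of $F$.

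\begin{lemma}\label{lemma-sel}
Fix $\gamma>0$. Consider an assignment for $K_n$ in which all lists have the same size $\ell=\Theta(n/\log n)$ and all matchings are perfect. Let $\theta=\log^{-5}n$ and $r=\lceil(1+\gamma)n/\ell\rceil$. For large $n$, there is a random selection $\varphi$ such that
\begin{itemize}
\item[(i)] $E_\varphi$ always has maximum degree at most $r$,
\item[(ii)] $E_\varphi$ always has at least $\binom n2/\ell-2n/\log^3n$ edges, and
\item[(iii)] $\Prob[F\subseteq E_\varphi]\le(1+o(1))\bigl((1-\theta)^2\ell\bigr)^{-\rk F}$ uniformly over $F\subseteq E(K_n)$.
\end{itemize}
\end{lemma}
\begin{proof}
We choose colors for the vertices $1,\ldots,n$ in turn. A color is \emph{heavy} once at least $r$ of its neighbors have been chosen. It is \emph{blocked} if it is heavy or adjacent to a heavy chosen color. If the current list has at most $\theta\ell$ blocked colors, we choose uniformly among its other colors. Otherwise we choose uniformly from the whole list. Given the past, each color is thus chosen with probability at most $\lambda=1/((1-\theta)\ell)$.

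If a set has at most $j$ colors in each list, then the number $Z$ of colors chosen from it satisfies $\E[(1+\gamma)^Z]\le e^{\gamma j\lambda n}$. Since $(1+\gamma)\log(1+\gamma)>\gamma$, we have $e^{\gamma\lambda n}(1+\gamma)^{-r}\le n^{-a}$ for a constant $a>0$. Colors from one list have disjoint neighborhoods, so any $j$ of them all become heavy with probability at most $n^{-aj}$. Fix an integer $j\ge2/a$. By Markov's inequality for the number of $j$-sets of heavy colors, a given list has more than $\theta\ell/2$ heavy colors with probability $O(\theta^{-j}n^{-2})=o(1/n)$.

The same exponential moment computation shows that a given color is chosen and becomes heavy with probability at most $\lambda n^{-a}$. The expected number of such colors is at most $2n^{1-a}=o(\theta\ell)$, and each of them has at most one neighbor in each list. Consequently, a.a.s.\ no list ever has more than $\theta\ell$ blocked colors. In that case no color is blocked at the time it is chosen, and the degree bound in (i) holds.

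The exponential moment also shows that a.a.s.\ no color has more than $\log^2n$ chosen neighbors. Let $\xi_i$ be the minimum of $\log^2n$ and the number of conflicts of vertex $i$ with earlier vertices. As the matchings are perfect, exactly $i-1$ edges join the list of $i$ to previously chosen colors. So, as long as no color has more than $\log^2n$ chosen neighbors, the conditional expectation of $\xi_i$ is at least $(i-1)/\ell-\theta\log^2n$. By Azuma's inequality, a.a.s.
$$|E_\varphi|\ge\sum_i\xi_i\ge\binom n2\Big/\ell-n\theta\log^2n-n^{2/3},$$
which gives the bound in (ii).

Finally, suppose that $F$ covers $s$ vertices, so that $s\le2\rk F$. If $F\subseteq E_\varphi$, then one color in each of the $s-\rk F$ components of $F$ determines all $s$ colors. Hence
$$\Prob[F\subseteq E_\varphi]\le\ell^{s-\rk F}\lambda^s\le\bigl((1-\theta)^2\ell\bigr)^{-\rk F}.$$
Conditioning on the bounds in (i) and (ii) multiplies this by at most $1+o(1)$.
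\end{proof}

\section{Proofs of the main results}

The sparsest case of Theorem~\ref{thm-main} uses the following result.

\begin{theorem}[{Bernshteyn~\cite[Theorem 1.3]{bern}}]\label{thm-bern}
Every triangle-free graph of maximum degree at most $\Delta$ has correspondence chromatic number at most $(1+o(1))\Delta/\log\Delta$ as $\Delta\to\infty$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $G=G(n,p)$ and $d=np$, so that the claimed bound is $(1+o(1))\kappa d/\log d$. Fix $0<\eps<1$. By passing to subsequences, we may treat two cases separately.

Suppose first that $d\ge n^{1/10}$. A.a.s.\ $G$, and therefore each of its cover graphs, has maximum degree at most $\Delta=\min(n,(1+\eps)d)$. Take $c$ from Theorem~\ref{thm-col} and let $m=\lceil(q^{-1}\log n)^c\rceil$. Then $m^c=n^{o(1)}\le\Delta$, and $G$ is a.a.s.\ $(p,m)$-thin by Lemma~\ref{lemma-thin}. Theorem~\ref{thm-col} gives $\chi_c(G)\le(1+\eps)^2\kappa d/\log d+1$.

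Suppose now that $d<n^{1/10}$. We use a standard closure argument, as in~\cite{luc}. Let $S_0$ be the set of vertices that lie in a triangle or have degree greater than $(1+\eps)d$. Its expected size is at most $d^3+ne^{-\eps^2d/3}=o(n/d^3)$, so a.a.s.\ $|S_0|\le n/d^3$. The probability that some set of $s$ vertices, $1\le s\le2n/d^3$, spans at least $2s$ edges is at most
$$\sum_s\Bigl(\frac{en}s\Bigr)^s\Bigl(\frac{esp}4\Bigr)^{2s}\le\sum_{s\ge1}(3/d)^s=o(1).$$
Assume that there is no such set. Starting from $S_0$, repeatedly add a vertex with at least four neighbors in the current set. The final set $S$ has at most $2|S_0|$ vertices, since otherwise we would pass through a set of $2|S_0|$ vertices spanning at least $4|S_0|$ edges. Hence $G[S]$ is $3$-degenerate and can be colored greedily. This removes at most three colors from every other list. The graph $G-S$ is triangle-free and has maximum degree at most $(1+\eps)d$, so Theorem~\ref{thm-bern} gives $\chi_c(G)\le(1+\eps+o(1))d/\log d$. This suffices, as $\kappa\ge1$.
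\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-two}]
Let $d=np$. We have $\kappa\le2$ if $p\le1/2$ and $\kappa=o(\log n)$ otherwise, so $\kappa=o(\log d)$. Thus $t=\lceil2\log d/\log(1/q)\rceil+1$ satisfies $tp\to\infty$. The expected number of independent sets of size $t$ is at most $(enq^{(t-1)/2}/t)^t\le(e/(tp))^t=o(1)$. Therefore a.a.s.\ $\chi(G(n,p))\ge n/t=(1-o(1))n\log(1/q)/(2\log d)$.
\end{proof}

Theorem~\ref{thm-fixed} follows by the second moment method, in the spirit of~\cite{bdkm,rio}. We weight the count of colorings so as to cancel the fluctuation in the number of edges of the graph.

\begin{proof}[Proof of Theorem~\ref{thm-fixed}]
After deleting colors and extending matchings, we may assume that all lists have size $\ell=\lceil(1+\eps)n\log(1/q)/(2\log n)\rceil$ and all matchings are perfect. Fix $\gamma>0$ with $(1+\gamma)/(1+\eps)<1-\gamma$. Let $\varphi$ and $\psi$ be independent random selections given by Lemma~\ref{lemma-sel}, both independent of $G=G(n,p)$.

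For $e\in E(K_n)$, let $\xi_e=-1$ if $e\in E(G)$ and $\xi_e=K$ otherwise. These variables are independent, with mean $0$ and variance $K$. Let $a_e(\varphi)=1$ if $e\in E_\varphi$ and $a_e(\varphi)=-1/\ell$ otherwise, and define a function of $G$ by
$$Z=\E_\varphi\prod_{e\in E(K_n)}\bigl(1+a_e(\varphi)\xi_e\bigr).$$
The product vanishes unless $\varphi$ is a coloring of $G$, and $\E Z=1$. By Chebyshev's inequality, it is enough to prove that $\E Z^2\le1+o(1)$. We have
$$\E Z^2=\E_{\varphi,\psi}\prod_e\bigl(1+Ka_e(\varphi)a_e(\psi)\bigr).$$
Let $j=|E_\varphi\cap E_\psi|$ and $B=q^{-1}e^{2K/\ell}$. By (ii) applied to $\psi$, the last product is at most
\begin{equation}\label{eq-prod}
q^{-j}\exp\Bigl(-\frac K\ell\bigl(|E_\varphi|+|E_\psi|-2j\bigr)+\frac K{\ell^2}\binom n2\Bigr)\le B^j\exp\Bigl(-\frac{K|E_\varphi|}\ell+o(1)\Bigr).
\end{equation}
Fix $\varphi$ and let $\beta=1/((1-\theta)^2\ell)$. Using (iii) and splitting each $F$ into its components, we get
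$$\E_\psi B^j=\sum_{F\subseteq E_\varphi}(B-1)^{|F|}\,\Prob[F\subseteq E_\psi]\le(1+o(1))\exp\Biggl(\sum_{\substack{\emptyset\ne F\subseteq E_\varphi\\F\text{ connected}}}(B-1)^{|F|}\beta^{\rk F}\Biggr).$$
Since $|E_\varphi|/\ell=O(\log^2n)$ by (i), single edges contribute $|E_\varphi|(B-1)\beta=K|E_\varphi|/\ell+o(1)$ to the inner sum.

Now consider $s\ge3$. At most $nr^{2(s-1)}$ sets of $s$ vertices induce a connected subgraph of $E_\varphi$, since each such set is traced by a walk of length $2(s-1)$. Each spans at most $\min(\binom s2,rs/2)\le(s-1)\min(s,r+1)/2$ edges. The rest of the inner sum is therefore at most
$$n\sum_{s\ge3}\bigl(r^2\beta B^{\min(s,r+1)/2}\bigr)^{s-1}.$$
For $s\le1+4/\gamma$, the expression in parentheses is $n^{-1+o(1)}$. For every $s$ it is at most $n^{-\gamma/2}$, because $B^{(r+1)/2}\le n^{1-\gamma}$ for large $n$. So this sum is $o(1)$, and $\E_\psi B^j\le\exp(K|E_\varphi|/\ell+o(1))$ uniformly in $\varphi$. Together with~\eqref{eq-prod}, this gives $\E Z^2\le1+o(1)$.
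\end{proof}

\appendix
\section{Appendix: proof of Theorem~\ref{thm-col}}

Let $\gamma=\min(\eps,1)/10$ and let $c$ be sufficiently large in terms of $\gamma$. Then $\Lambda=m^{1/1000}$ is as large as we wish in terms of $\gamma$, and
$$\Lambda\ge\log n,\qquad\Lambda\ge1/q=1+K,\qquad\kappa\le2\log\Lambda,\qquad\sum_{i=1}^n\frac1i\le2\Lambda.$$
We may assume that every list has exactly $\ell=\lceil(1+10\gamma)\kappa\Delta/\log\Delta\rceil$ colors. There are then at most $n^3\le e^{3\Lambda}$ colors in total. Set
$$w_0=\frac{1+\gamma}\ell,\qquad D=w_0\Delta,\qquad\delta=\Lambda^{-3},\qquad s=\frac\gamma\kappa.$$
The choice of $\ell$ gives $(1+2\gamma)\kappa D\le(1-2\gamma)\log\Delta$, and in particular $D+\delta\le\Lambda$. Define $\eta_n=w_0\Delta^\gamma$ and
$$\eta_{i-1}=\eta_i\exp\Bigl((1+2\gamma)\kappa\Bigl(\frac Dn+\frac\delta i\Bigr)\Bigr)\qquad\text{for }i=n,\ldots,1.$$
The largest of these numbers, $\eta=\eta_0$, satisfies
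\begin{equation}\label{eq-eta}
\eta\le2w_0\Delta^{1-\gamma}\le2\Lambda\Delta^{-\gamma}\le m^{-3}=\Lambda^{-3000}.
\end{equation}

We color one vertex at a time. Each color $y$ of an uncolored vertex has a weight $w(y)\ge0$, initially $w_0$, and is \emph{live} if $w(y)>0$. From now on, neighborhoods and sums include only live colors. Let $d(y)=w(N(y))$. When $i$ vertices remain uncolored, the \emph{penalty} of a live color $y$ is
$$f(y)=\Bigl(\frac{w(y)}{\eta_i}\Bigr)^s+\frac{t_y^2}{\delta^2},\qquad\text{where }t_y=\Bigl(d(y)-\frac{Di}n\Bigr)_+.$$
We aim to maintain three conditions.
\begin{itemize}
\item[(I1)] No live color is adjacent to a chosen color.
\item[(I2)] Every live color has penalty at most $1$.
\item[(I3)] $1\le w(L_u)\le2$ for every uncolored vertex $u$.
\end{itemize}
They hold at the start, when every penalty equals $\Delta^{-\gamma s}\le e^{-\gamma^2c/2}\le\gamma/8$. Condition (I2) implies
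$$w(y)\le\eta,\qquad t_y\le\delta,\qquad d(y)\le Di/n+\delta\le\Lambda,\qquad d(y)\le i\eta.$$

Suppose that $i\ge1$ vertices are uncolored and the three conditions hold. Apply Lemma~\ref{lemma-comp} to the cover graph on the live colors, with $\mu(x)=w(x)/w(L_{\pi(x)})$, to obtain $C$ and $F$. One step of the procedure is as follows.
\begin{itemize}
\item Choose a live color $X$ with $\Prob[X=x]=\mu(x)/i$, and give it to the vertex $v=\pi(X)$. Note that $v$ is uniform among the uncolored vertices.
\item Multiply the weight of each live color $y$ by
$$Q_y=\frac{1+F(X,y)}{1-\rho_y},\qquad\text{where }\rho_y=-\E F(X,y),$$
and discard the list of $v$.
\item Compute the new penalties, with $i-1$ in place of $i$. Then \emph{prune} all colors of penalty greater than $1$ by setting their weights to $0$.
\end{itemize}
By Lemma~\ref{lemma-comp}(a), we have $0\le\rho_y\le d(y)/i\le\eta$. Hence $\E Q_y=1$, with $Q_y=0$ if $y\in N(X)$ and $1\le Q_y\le2\Lambda$ otherwise. In particular, (I1) is preserved. Pruning increases no penalty, so (I2) is preserved as well. We stop if (I3) fails, and it remains to show that with positive probability this never happens.

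We first study a single step. All probabilities are conditional on the past, and $w$, $d$, $t_y$ and $f$ refer to the start of the step. Let $\zeta_y=w(N(y)\cap L_v)$, so that $0\le\zeta_y\le\eta$ and $\E\zeta_y=d(y)/i$. Let
$$Y_y=\sum_{z\in N(y)}w(z)(Q_z-1)-(\zeta_y-\E\zeta_y),$$
which has mean $0$. As $Q_z\ge1$ for $z\in L_v$, the new weighted degree of $y$ before pruning is at most
$$\sum_{z\in N(y)}w(z)Q_z-\zeta_y=\Bigl(1-\frac1i\Bigr)d(y)+Y_y\le\frac{D(i-1)}n+t_y+Y_y.$$
So if $y$ is still live, its new penalty before pruning is at most
$$f'_y=\Bigl(\frac{w(y)Q_y}{\eta_{i-1}}\Bigr)^s+\frac{(t_y+Y_y)^2}{\delta^2}.$$
We define $f'_y$ by this formula for every $y$ that is live at the start of the step, whatever the outcome.

\begin{lemma}\label{lemma-drift}
Every live color $y$ satisfies $\E[Q_yf'_y]\le f(y)+\Lambda^{-2}/i$.
\end{lemma}
\begin{proof}
Let $\alpha=\Prob[X\in N(y)]$ and $\beta=\E C(X,y)$, so that $\beta+\rho_y=\alpha\le d(y)/i$. By convexity, for $0\le z\le K$ we have
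$$(1+z)^{1+s}\le1+\frac{(1+K)^{1+s}-1}K\,z=1+(1+\sigma)z,\qquad\text{where }\sigma=\frac{q^{-s}-1}p.$$
This is where $\kappa$ enters: $q^{-s}=e^{\gamma p}$, and so $\sigma\le\gamma(1+\gamma)$. It follows that $\E(1+F(X,y))^{1+s}\le1-\rho_y+\sigma\beta$. Using $s\le\gamma$ and $\rho_y\le\eta$, we obtain
$$\E Q_y^{1+s}\le(1-\rho_y)^{-s}\Bigl(1+\frac{\sigma\beta}{1-\rho_y}\Bigr)\le\exp\Bigl(\frac{s\rho_y+\sigma\beta}{1-\rho_y}\Bigr)\le e^{\gamma(1+2\gamma)\alpha}\le\Bigl(\frac{\eta_{i-1}}{\eta_i}\Bigr)^s.$$
Thus the first term of $f'_y$ contributes at most $(w(y)/\eta_i)^s$ to $\E[Q_yf'_y]$.

For the second term, note that $\Var Q_y\le2(\alpha+K\beta)\le2\Lambda^2/i$. Let $g(z)=1/(2(1-\rho_z))$ for $z\in N(y)$ and $g(z)=0$ elsewhere. The sum $\sum_{z\in N(y)}w(z)(Q_z-1)$ differs by a constant from $2\sum_zF(X,z)w(z)g(z)$, so its variance is at most $4\Lambda^{-14}/i$ by Lemma~\ref{lemma-comp}(c). Also, $\Var\zeta_y\le\eta\Lambda/i\le\Lambda^{-14}/i$. Hence $\E Y_y^2\le9\Lambda^{-14}/i$, and the Cauchy--Schwarz inequality gives
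$$\E[Q_y(t_y+Y_y)^2]=t_y^2+2t_y\E[(Q_y-1)Y_y]+\E[Q_yY_y^2]\le t_y^2+\frac{9\delta\Lambda^{-6}+18\Lambda^{-13}}i.$$
The last fraction is at most $\delta^2\Lambda^{-2}/i$.
\end{proof}

For a vertex $u$ that is uncolored at the start of the step, let
$$W'_u=\sum_{y\in L_u}w(y)Q_y\qquad\text{and}\qquad P'_u=\sum_{y\in L_u}w(y)Q_yf'_y.$$

\begin{lemma}\label{lemma-fluct}
If $Z$ is $W'_u$ or $P'_u$, then $|Z-\E Z|\le\Lambda^{-4}$ and $\Var Z\le\Lambda^{-4}/i$.
\end{lemma}
\begin{proof}
Let $J=\sum_{y\in L_u}w(y)(|Q_y-1|+|Y_y|)$. We have $|Q_y-1|\le2|F(X,y)|+2\eta$, and therefore
$$|Y_y|\le2\sum_{z\in N(y)}w(z)|F(X,z)|+3\Lambda\eta.$$
Recall that $|F|\le\Lambda$, and that each neighborhood has weight at most $\Lambda$ and meets $L_u$ at most once. By Lemma~\ref{lemma-comp}(b),
$$\sum_{y\in L_u}w(y)|F(X,y)|\le\Lambda^{40}\eta$$
and
$$\sum_{y\in L_u}w(y)\sum_{z\in N(y)}w(z)|F(X,z)|\le\eta\sum_zw(z)|F(X,z)|\le\Lambda^{41}\eta.$$
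Together with (I3), this gives $J\le\Lambda^{42}\eta$. Next, $Q_y$ has mean $1$ and is either $0$ or at least $1$, so $\E|Q_y-1|=2\Prob[Q_y=0]\le2\Lambda/i$. Hence $\E|Y_y|\le(2\Lambda^2+2\Lambda)/i$ and $\E J\le\Lambda^3/i$.

We always have $0\le Q_y\le2\Lambda$ and $|Y_y|\le3\Lambda^2$. On this rectangle, the partial derivatives of $Q_yf'_y$ with respect to $Q_y$ and $Y_y$ are at most $\Lambda^{11}$ in absolute value. So $Z$ is within $\Lambda^{11}J$ of the constant obtained by substituting $Q_y=1$ and $Y_y=0$ for all $y$. It follows that $|Z-\E Z|\le2\Lambda^{53}\eta$ and $\Var Z\le\Lambda^{22}\E J^2\le\Lambda^{67}\eta/i$. Now apply~\eqref{eq-eta}.
\end{proof}

We combine the steps using a martingale inequality.

\begin{theorem}[Freedman~\cite{fre}]\label{thm-fre}
Let $Z_0=0,Z_1,\ldots,Z_n$ be a martingale whose increments are at most $B$ in absolute value. If the conditional variances of the increments always sum to at most $V$, then for all $t>0$,
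$$\Prob\bigl[\max_j|Z_j|\ge t\bigr]\le2\exp\Bigl(-\frac{t^2}{2V+2Bt}\Bigr).$$
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm-col}]
For each vertex $u$, consider the two martingales with increments $W'_u-\E W'_u$ and $P'_u-\E P'_u$. Their increments are $0$ in all steps after $u$ is colored or the procedure stops. By Lemma~\ref{lemma-fluct}, Theorem~\ref{thm-fre} applies with $B=\Lambda^{-4}$ and $V=2\Lambda^{-3}$. Each martingale thus reaches absolute value $\gamma/4$ with probability at most $e^{-\Lambda^2}$. There are $2n\le2e^\Lambda$ martingales, so we can fix a run of the procedure in which none of them does.

Consider a vertex $u$ that is still uncolored after some step of this run. Let $W_u=w(L_u)$, let $P_u=\sum_{y\in L_u}w(y)f(y)$, and let $R_u$ be the total weight pruned from $L_u$ so far. In each step, $W_u+R_u$ changes by exactly $W'_u-\E W'_u$. Hence
$$|W_u+R_u-(1+\gamma)|\le\gamma/4.$$
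Pruned colors have penalty greater than $1$, so pruning does not increase $P_u+R_u$. In a step that starts with $i$ uncolored vertices, $P_u+R_u$ therefore grows by at most
$$P'_u-P_u\le P'_u-\E P'_u+2\Lambda^{-2}/i,$$
where we used Lemma~\ref{lemma-drift} and (I3). Initially $P_u\le\gamma/4$, and so
$$0\le R_u\le P_u+R_u\le\frac\gamma4+\frac\gamma4+\frac4\Lambda\le\frac{3\gamma}4.$$
These bounds give $1\le W_u\le2$. Thus (I3) never fails, and the procedure colors every vertex. By (I1), the result is an $(L,M)$-coloring of $G$.
\end{proof}

\end{document}
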